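\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$\par\medskip}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi

\title{\bf Essential normality of the composition operators induced by
arbitrary analytic self-maps of the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We determine all the analytic maps
$\phi\colon\D\to\D$ whose composition operator is essentially normal on the
Hardy space $H^2$, with no assumption on boundary regularity or valence. The
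map has to be asymptotically univalent, it has to send its set of points with
finite angular derivative onto itself, and the distances from $z$, $\phi(z)$
and $\phi(\phi(z))$ to the circle have to obey a second order difference
equation. The proof compares $\phi$ with its pull-back measure at infinitesimal
scales. As an application, we find essentially normal composition operators,
neither normal nor compact, whose symbol is hyperbolic or fixes a point of the
disk.}

\section{Introduction and notation}

It is classical that the composition operator $C_\phi f=f\circ\phi$ is normal
on $H^2$ only for the symbols $\phi(z)=cz$ (see \cite{CM}). One is thus led to
ask when $C_\phi$ is \emph{essentially normal}, that is, when
$C_\phi^*C_\phi-C_\phi C_\phi^*$ is compact. Zorboska \cite{Zor} took up this
problem, and showed that such an operator is normal if its range is closed.
Bourdon, Levi, Narayan and Shapiro \cite{BLNS} solved it for linear fractional
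symbols: the parabolic non-automorphisms give the only examples which are
neither normal nor compact. Building on the work of Kriete and Moorhouse
\cite{KM}, Katz \cite{Katz} treated a class of symbols with sufficiently many
boundary derivatives, which contains the rational ones. There again, the
non-trivial examples have a single contact point, which is a fixed point with
derivative $1$.
\medskip

These criteria rely on rational symbols, for which the adjoint can be computed,
and to our knowledge the general case has remained open. The purpose of this
paper is to settle it.

Put $d(z)=1-|z|$. Let $Z$ be the set of points of the unit circle $\T$ at which
$\phi$ has a finite angular derivative. We say that $(z_n)$ is a \emph{contact
sequence} if $d(z_n)\to0$ and $d(\phi(z_n))=O(d(z_n))$. Finally, let
\[
N_\phi(w)=\sum_{\phi(z)=w}\log\frac1{|z|}
\qquad\text{and}\qquad
M_\phi(w)=\max_{\phi(z)=w}\log\frac1{|z|}
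\]
be the Nevanlinna counting function (with multiplicities) and its largest term.
Both are $0$ outside $\phi(\D)$.

\begin{theorem}\label{main}
Let $\phi\colon\D\to\D$ be analytic. Then $C_\phi$ is essentially normal on
$H^2$ if and only if the following three conditions hold:

{\rm(i)} $N_\phi(w)-M_\phi(w)=o(1-|w|)$ as $|w|\to1$;

{\rm(ii)} $Z\subseteq\phi(Z)$;

{\rm(iii)} every contact sequence $(z_n)$ satisfies
\begin{equation}\label{difference}
d\big(\phi(\phi(z_n))\big)-2\,|\phi'(z_n)|\,d\big(\phi(z_n)\big)
+|\phi'(z_n)|^2\,d(z_n)=o\big(d(z_n)\big).
\end{equation}
\end{theorem}

One step of our proof comes from the work of Li, Queff\'elec and Rodr\'\i guez-Piazza on
the infinitesimal Carleson property \cite{LQR}. They observe that the function
$h/(1-\phi)$ still has a positive real part after any box has been rescaled to
unit size. Global estimates therefore hold in each box, with constants given by
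the value at the center, and can be added up along a Calder\'on--Zygmund
decomposition. Here we also rescale, but let the size of the box go to $0$, which produces a
self-map of the half-plane and a measure. Essential normality ties them
together, and a moment computation shows that the map is affine. The measure,
however, could be made of the contributions of many tiny pieces of the disk,
none of which is seen in the limit. The decomposition of \cite{LQR} is what
excludes this (Proposition~\ref{CZ}).
\medskip

The last section contains applications. We describe the dynamics of $\phi$ on
$Z$, reduce the criterion to boundary values for $C^1$ symbols, and show that
the derivative at the contact point can be any positive number.
\medskip

\noindent{\bf Notation.} Theorem~\ref{main} is trivial for constant maps, so
$\phi$ is assumed non-constant, and $T=C_\phi$. We write $m$ and $A$ for the
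normalized Lebesgue measures of $\T$ and $\D$, and $\Pi^+=\{\Re x>0\}$. The
pull-back measure $\mu=\phi(m)$ is carried by $\overline\D$ and is a Carleson
measure: $\mu(\{|w-\xi|\le t\})\le Ct$ for $\xi\in\T$ and $t>0$.

Let $\rho$ be the pseudo-hyperbolic distance of $\D$. Two sequences are
\emph{neighbors} if $\sup_n\rho(z_n,z_n')<1$. Their images by $\phi$ are then
neighbors too, so a neighbor of a contact sequence is a contact sequence.

With $K_w(z)=1/(1-\bar wz)$ and $k_w=K_w/\|K_w\|$, we set:
\begin{gather*}
u(w)=\|Tk_w\|^2,\qquad
\tau(w)=\|T^*k_w\|^2=\frac{1-|w|^2}{1-|\phi(w)|^2}\,,\\
\beta(w)=\sup_{z\in\D}|\langle Tk_w,k_z\rangle|^2
=\sup_{z\in\D}\frac{(1-|w|^2)(1-|z|^2)}{|1-\bar w\phi(z)|^2}\,\cdot
\end{gather*}
These functions are positive, bounded and continuous. The last quotient equals
$\tau(z)[1-\rho(w,\phi(z))^2]$. Hence, when $|w_n|\to1$, one has
$\inf\beta(w_n)>0$ if and only if $(w_n)$ is a neighbor of the image of a
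contact sequence.

We use the following standard facts (see \cite{CM,Sh}). The Schwarz--Pick
inequality gives
\begin{equation}\label{SP}
|\phi'(z)|\le1/\tau(z)\qquad\text{and}\qquad
\tau(sz)\ge\tau(z)/16\quad(0\le s\le1);
\end{equation}
for the second inequality, compare the hyperbolic distances from $0$ to
$\phi(z)$ and to $\phi(sz)$. By the Julia--Carath\'eodory theorem, $\zeta\in Z$
if and only if $\zeta$ is the limit of a contact sequence $(z_n)$. In that case
$\phi(z_n)\to\phi(\zeta)$, and
$|\phi'(\zeta)|=\liminf_{z\to\zeta}1/\tau(z)=\lim_{r\to1}1/\tau(r\zeta)$.
Lastly, for $f,g\in H^2$:
\begin{equation}\label{Stanton}
\langle Tf,Tg\rangle=f(\phi(0))\,\overline{g(\phi(0))}
+2\int_\D f'\,\overline{g'}\,N_\phi\,dA\,.
\end{equation}

\section{Infinitesimal models in the right half-plane}

Given a sequence with $|z_n|\to1$, we put $d_n=d(z_n)$ and define its
\emph{charts} by
\[
\kappa_n(x)=\frac{z_n}{|z_n|}\,(1-d_nx).
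\]
The disks $\kappa_n^{-1}(\D)$ exhaust $\Pi^+$, one has $\kappa_n(1)=z_n$, and
\begin{equation}\label{chart}
d(\kappa_nx)=d_n\big(\Re x+o(1)\big),\qquad
1-\kappa_nx\,\overline{\kappa_ny}=d_n(x+\bar y-d_nx\bar y).
\end{equation}
The neighbors of $(z_n)$ are the sequences $(\kappa_nx_n)$ with $(x_n)$
relatively compact in $\Pi^+$. If $x_n\to x\in\Pi^+$, the charts $\kappa_n'$ of
$(\kappa_nx_n)$ satisfy
\begin{equation}\label{change}
\kappa_n^{-1}\circ\kappa_n'(y)\longrightarrow(\Re x)\,y+i\Im x\,.
\end{equation}

We first rescale the map.

\begin{lemma}\label{model map}
Let $(z_n)$ be a contact sequence and $\eta_n=\phi(z_n)/|\phi(z_n)|$. A
subsequence of the functions $\Phi_n=(1-\bar\eta_n\,\phi\circ\kappa_n)/d_n$
converges locally uniformly to an analytic map $\Phi\colon\Pi^+\to\Pi^+$, with
$\Phi(1)>0$ and $\Re\Phi(x)\ge c\Re x$ for some $c>0$. Along this subsequence,
locally uniformly:
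\begin{gather}
d(\phi(\kappa_nx))/d_n\to\Re\Phi(x),\qquad
|\phi'(\kappa_nx)|\to|\Phi'(x)|,\label{limits}\\
d_n\langle TT^*K_{\kappa_ny},K_{\kappa_nx}\rangle\longrightarrow
\frac1{\Phi(x)+\overline{\Phi(y)}}\,\cdot\label{TT*}
\end{gather}
\end{lemma}

\noindent{\bf Proof.} The functions $\Phi_n$ have a positive real part, and
$\Phi_n(1)=d(\phi(z_n))/d_n$ is bounded above and below. So they are locally
bounded, and Montel's theorem applies. The limits follow from
$\phi\circ\kappa_n=\eta_n(1-d_n\Phi_n)$ and $T^*K_w=K_{\phi(w)}$. The lower
bound for $\Re\Phi$ holds because $\tau$ is bounded. \qed

Next we rescale the measure. Consider
\[
N^*(w)=\int_\T\log|w-\phi|\,dm-\log|w-\phi(0)|.
\]
This function is subharmonic in $\C\setminus\{\phi(0)\}$, where its Laplacian
is $2\pi\mu$, and it vanishes for $|w|\ge1$. In $\D$, Jensen's formula gives
$N_\phi\le N^*$, and equality holds off a set of capacity zero (\cite{Rudin}).
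Since $|w-\phi|\le|1-\bar w\phi|$, we also have, for a fixed
$r_0\in(|\phi(0)|,1)$:
\begin{equation}\label{Littlewood}
N^*(w)\le\log\Big|\frac{1-\bar w\phi(0)}{w-\phi(0)}\Big|\le C\,d(w),
\qquad r_0\le|w|<1.
\end{equation}

\begin{lemma}\label{model measure}
Let $|z_n|\to1$. A subsequence of $N_n=N^*\circ\kappa_n/d_n$ converges in
$L^1_{\rm loc}(\C)$ to a subharmonic function $N$ which vanishes in the left
half-plane. Put $\nu=\Delta N$. Along this subsequence,
$\limsup N_\phi(z_n)/d_n\le N(1)$ and, locally uniformly in $\Pi^+\times\Pi^+$:
\begin{equation}\label{T*T}
d_n\langle T^*TK_{\kappa_ny},K_{\kappa_nx}\rangle\longrightarrow
\frac1{2\pi}\int\frac{d\nu(s)}{(x+\bar s)(\bar y+s)}\,\cdot
\end{equation}
\end{lemma}

\noindent{\bf Proof.} On a given disk, for $n$ large, $N_n$ is subharmonic and
$0\le N_n(s)\le C(\Re s)^+$. A locally bounded sequence of subharmonic
functions has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic
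function, which majorizes its pointwise upper limit (\cite{Hor},
Theorem~4.1.9). This gives $N$. The positive measures
$\nu_n=\Delta N_n=(2\pi/d_n)\,\kappa_n^{-1}(\mu)$ then tend vaguely to $\nu$.
By \eqref{chart}, the left-hand side of \eqref{T*T} equals
\[
\frac1{2\pi}\int
\frac{d\nu_n(s)}{(x+\bar s-d_nx\bar s)(\bar y+s-d_n\bar ys)}\,\cdot
\]
The Carleson property gives $\nu_n(\{|s|\le R\})\le CR$ for all $R$. So the set
$\{|s|>R\}$ contributes $O(1/R)$, uniformly in $n$, and we may pass to the
limit. \qed

Note that $\nu$ determines $N$, since a harmonic function on $\C$ which
vanishes in a half-plane is zero.

We say that a contact sequence is \emph{of type $(\lambda,h)$}, where
$\lambda>0$ and $h\ge0$, if $\Phi_n$ converges to
\[
\Phi(x)=\lambda\,(x+h).
\]
We say that it is \emph{balanced} if moreover $N_n$ converges in
$L^1_{\rm loc}$ to
\[
N(s)=(\Re s-h)^+/\lambda\,.
\]
In that case $\nu$ is $1/\lambda$ times the length measure of the line
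$\Re s=h$, and the limits in \eqref{TT*} and \eqref{T*T} are both equal to
$1/[\lambda(x+\bar y+2h)]$. By \eqref{change} and \eqref{limits}:
\begin{equation}\label{neighbor type}
\begin{array}{c}
\text{if $(z_n)$ is of type $(\lambda,h)$ and $x_n\to x\in\Pi^+$,}\\
\text{then $(\kappa_nx_n)$ is of type $(\lambda,h/\Re x)$.}
\end{array}
\end{equation}

The operator theory is contained in the following statement.

\begin{theorem}\label{key}
{\rm1)} If $T$ is essentially normal, then every contact sequence $(z_n)$ has a
balanced subsequence, satisfies \eqref{difference}, and satisfies
$\inf\beta(z_n)>0$.

{\rm2)} Assume that {\rm(i)} holds, that every contact sequence has a balanced
subsequence, and that $u(z_n)\to0$ whenever $|z_n|\to1$ and $\tau(z_n)\to0$.
Then $T$ is essentially normal.
\end{theorem}

Its proof occupies Section~3. To deduce Theorem~\ref{main} from it, we need two
lemmas about condition (iii), which are proved at the end of this section.

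\begin{lemma}\label{forward}
Assume {\rm(iii)}. Every contact sequence has a subsequence of some type
$(\lambda,h)$. If $(z_n)$ is of type $(\lambda,h)$, then $(\phi(z_n))$ is a
contact sequence of type $(\lambda,h/(1+h))$.
\end{lemma}

\begin{lemma}\label{backward}
Assume {\rm(iii)}, and let $|w_n|\to1$ with $\inf\beta(w_n)>0$. After
extraction, $(w_n)$ is a contact sequence of some type $(\lambda,h)$, its
charts satisfy
\begin{equation}\label{M}
M_\phi(\kappa_ny)/d(w_n)\longrightarrow(\Re y-h)^+/\lambda
\qquad\text{for every }y\in\Pi^+,
\end{equation}
and $\liminf\beta(w_n)\ge\lim\tau(w_n)$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.} \emph{Necessity.} Condition (iii)
is part of Theorem~\ref{key}.

Let $\xi\in Z$. A sequence tending radially to $\xi$ is a contact sequence, so
$\beta$ is bounded below on it. It is therefore a neighbor of $(\phi(z_n))$ for
some contact sequence $(z_n)$. Any cluster point $\zeta$ of $(z_n)$ lies in $Z$
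and satisfies $\phi(\zeta)=\xi$. This is (ii).

If (i) fails, there are $\eps>0$ and $w_n$, with $|w_n|\to1$, such that
$N_\phi(w_n)-M_\phi(w_n)\ge\eps\,d(w_n)$. Lemma~\ref{model measure} gives,
after extraction, $N(1)\ge\eps$. Hence $\nu\ne0$, and $\lim u(w_n)>0$ by
\eqref{T*T}. Since $k_w\to0$ weakly, essential normality implies
\begin{equation}\label{u tau}
u(w)-\tau(w)\longrightarrow0\qquad\text{as }|w|\to1.
\end{equation}
So $(w_n)$ is a contact sequence. By Theorem~\ref{key}, we may assume that it
is balanced and that \eqref{M} holds. But then
\[
\limsup N_\phi(w_n)/d(w_n)\le N(1)=(1-h)^+/\lambda=\lim M_\phi(w_n)/d(w_n),
\]
a contradiction.
\smallskip

\emph{Sufficiency.} We first show that $\beta$ is bounded below on every
contact sequence. If not, there is a contact sequence $(w_n)$ with
$\beta(w_n)\to0$ and $w_n\to\xi\in Z$. By (ii), $\xi=\phi(\zeta)$ with
$\zeta\in Z$. As $|\xi-\phi(r\zeta)|=O(1-r)$, we get
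\[
\beta(r\xi)\ge\frac{(1-r^2)^2}{|1-r\bar\xi\phi(r\zeta)|^2}\ge c_1>0,
\qquad0\le r<1.
\]
By \eqref{SP}, $\tau\ge c_2>0$ on all the segments $[0,w_n]$. Fix
$0<c<\min(c_1,c_2)$. For $n$ large, there is $w_n'\in[0,w_n]$ with
$\beta(w_n')=c$. No point of $[0,\xi)$ is a cluster point of $(w_n')$, so
$|w_n'|\to1$. The last assertion of Lemma~\ref{backward} now gives $c\ge c_2$,
which is false.

Thus Lemma~\ref{backward} applies to every contact sequence. By (i), we may
replace $M_\phi$ by $N_\phi$ in \eqref{M}. Since $N_\phi=N^*$ almost
everywhere, dominated convergence shows that the subsequence is balanced.

Finally, let $|w_n|\to1$ and $\tau(w_n)\to0$. Then $\beta(w_n)\to0$, by
Lemma~\ref{backward}. Fix $y\in\Pi^+$. If $\phi(z)=\kappa_ny$, then
$\beta(w_n)\ge c_y\,d(z)/d(w_n)$ by \eqref{chart}. So
$M_\phi(\kappa_ny)=o(d(w_n))$, and by (i) the same holds for $N_\phi$. Every
limit $N$ is therefore $0$, and $u(w_n)\to0$ by \eqref{T*T}. Part 2) of
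Theorem~\ref{key} ends the proof. \qed

\noindent{\bf Proof of Lemma~\ref{forward}.} Let $(z_n)$ be a contact sequence
for which $\Phi_n\to\Phi$. By \eqref{difference} and \eqref{SP}, $(\phi(z_n))$
is a contact sequence. Let $\Psi$ be one of the limits given for it by
Lemma~\ref{model map}, and put $\Theta=\Phi(1)\,\Psi(\Phi/\Phi(1))$. Applying
(iii) to $(\kappa_nx)$, we obtain
\begin{equation}\label{functional}
\Re\Theta(x)=2\,|\Phi'(x)|\Re\Phi(x)-|\Phi'(x)|^2\Re x\,.
\end{equation}
On a small disk where $\Phi'$ has no zero, write $\Phi'=f^2$ and polarize:
\[
\Theta(x)+\overline{\Theta(y)}
=2f(x)\overline{f(y)}\,\big[\Phi(x)+\overline{\Phi(y)}\big]
-f(x)^2\,\overline{f(y)}^{\,2}(x+\bar y).
\]
The kernel on the left has rank at most $2$. The kernel on the right would have
rank $4$ if $f$, $f\Phi$, $f^2$ and $xf^2$ were linearly independent. So there
is a non-trivial relation $a_0+a_1\Phi=f\,(b_0+b_1x)$. As $\Phi$ is not
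constant, neither side vanishes identically, and
\[
\frac{\Phi'}{(a_0+a_1\Phi)^2}=\frac1{(b_0+b_1x)^2}\,\cdot
\]
Integrating, we see that $\Phi$ is linear fractional. It fixes $\infty$, since
$\Re\Phi(x)\ge c\Re x$, and $\Phi(1)$ is real. Hence $\Phi(x)=\lambda(x+h)$
with $\lambda>0$ and $h\ge0$.

Now \eqref{functional} reads $\Re\Theta(x)=\lambda^2(\Re x+2h)$. As $\Psi(1)$
is real, this gives $\Psi(y)=\lambda\big(y+h/(1+h)\big)$, whichever limit
$\Psi$ was chosen. \qed

\noindent{\bf Proof of Lemma~\ref{backward}.} The sequence $(w_n)$ is a
neighbor of $(\phi(z_n))$ for a contact sequence $(z_n)$, whose charts we
denote by $\kappa_n^0$. Put $d_n=d(w_n)$. We extract so that $(z_n)$ is of type
$(\lambda,h_0)$, that $d(z_n)/d_n\to\theta\in(0,\infty)$, and that
$\kappa_n^{-1}(\phi(z_n))$ converges. By Lemma~\ref{forward} and
\eqref{neighbor type}, $(w_n)$ is of type $(\lambda,h)$ with
$h=\lambda\theta h_0$. By \eqref{change}, for some real $\gamma$:
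\[
\kappa_n^{-1}\circ\phi\circ\kappa_n^0(x)\longrightarrow
\lambda\theta x+h+i\gamma\,.
\]
For $\Re y>h$ and $n$ large, Hurwitz's theorem thus provides points $a_n$ with
\begin{equation}\label{preimage}
\phi(a_n)=\kappa_ny\qquad\text{and}\qquad d(a_n)/d_n\to(\Re y-h)/\lambda\,.
\end{equation}
This is the lower bound in \eqref{M}.

For the upper bound, let $y\in\Pi^+$, and suppose that $\phi(a_n)=\kappa_ny$
and $d(a_n)/d_n\to\ell>0$ along a subsequence. Then $(a_n)$ is a contact
sequence, which we may assume of type $(\lambda_1,h_1)$. Computing the type of
$(\kappa_ny)$ in two ways, we find $\lambda_1=\lambda$ and
$h_1/(1+h_1)=h/\Re y$. Therefore
$\ell=\Re y/[\lambda(1+h_1)]=(\Re y-h)/\lambda$.

Lastly, take $y=1+2h$ in \eqref{preimage}, and $z=a_n$ in the definition of
$\beta(w_n)$. This gives
$\liminf\beta(w_n)\ge1/[\lambda(1+h)]=\lim\tau(w_n)$. \qed

\section{Proof of Theorem~\ref{key}}

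We begin by finding when the limits in \eqref{TT*} and \eqref{T*T} can agree.
The argument uses the positivity of a moment matrix, a familiar tool in the
theory of subnormal operators.

\begin{proposition}\label{rigidity}
Let $\Phi\colon\Pi^+\to\Pi^+$ be analytic, with $\Phi(1)>0$ and
$\Re\Phi(x)\ge c\Re x$ for some $c>0$. Let $\nu$ be a positive measure on
$\overline{\Pi^+}$ such that
\begin{equation}\label{identity}
\frac1{\Phi(x)+\overline{\Phi(y)}}
=\frac1{2\pi}\int\frac{d\nu(s)}{(x+\bar s)(\bar y+s)}\,,\qquad x,y\in\Pi^+.
\end{equation}
Then $\Phi(x)=\lambda(x+h)$ with $\lambda>0$ and $h\ge0$, and $\nu$ is
$1/\lambda$ times the length measure of the line $\Re s=h$.
\end{proposition}

\noindent{\bf Proof.} Fix $x_0\in\Pi^+$. By \eqref{identity},
$\pi^{-1}\Re\Phi(x_0)\,|x_0+\bar s|^{-2}\,d\nu(s)$ is a probability measure. We
write $\E$ for its expectation, and put $Y=-1/(x_0+\bar s)$. This variable is
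bounded and never zero. For small complex $p$ and $q$, \eqref{identity} becomes
\begin{equation}\label{generating}
\sum_{j,k\ge0}\E(Y^j\bar Y^k)\,p^j\bar q^{\,k}
=\frac1{1-B(p)-\overline{B(q)}}
=\sum_{j,k\ge0}\binom{j+k}jB(p)^j\,\overline{B(q)}^{\,k},
\end{equation}
where $B(p)=[\Phi(x_0)-\Phi(x_0+p)]/[2\Re\Phi(x_0)]$.

Let $a=B'(0)$. Then $2|a|^2=\E|Y|^2>0$, so $\Phi'(x_0)\neq0$, and
\[
B(p)=ap+b\,(ap)^2+O(p^3),\qquad\text{with}\quad
b=\Re\Phi(x_0)\cdot(1/\Phi')'(x_0).
\]
For $X=Y/a$, we read from \eqref{generating}:
\begin{gather*}
\E X=1,\qquad\E|X|^2=2,\qquad\E X^2=1+b,\\
\E(X^2\bar X)=3+2b,\qquad\E|X|^4=6+6\Re b+2|b|^2.
\end{gather*}
The centered variable $W=X-1$ thus satisfies
\[
\E|W|^2=1,\qquad\E W^2=\E(W^2\bar W)=b,\qquad\E|W|^4=1+2|b|^2.
\]
It follows that
\begin{align*}
0&\le\E\big(|W|^2-1-\bar bW-b\bar W\big)^2\\
&=2|b|^2-4|b|^2+\big(2|b|^2+2|b|^2\Re b\big)=2|b|^2\Re b\,.
\end{align*}
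Hence $\Re b\ge0$. As $x_0$ is arbitrary, the harmonic function
$H=\Re\,(1/\Phi')'$ is non-negative in $\Pi^+$.

By the Julia--Carath\'eodory theorem, $\Phi'(t)$ tends to
$\lambda=\inf\Re\Phi(x)/\Re x>0$ as $t\to+\infty$. If $H$ were not zero,
Harnack's inequality would give $H(t)\ge H(1)/t$ for $t\ge1$, with $H(1)>0$,
and $\Re\,(1/\Phi'(t))$ would tend to infinity. So $H=0$, and $1/\Phi'$ is
affine. Being bounded on $[1,\infty)$, it is constant, and $\Phi$ has the
announced form.

Finally, \eqref{generating} determines all the moments of $Y$, hence its law,
and hence $\nu$. The measure in the statement satisfies \eqref{identity}, so it
is $\nu$. \qed

We come to the Calder\'on--Zygmund decomposition. It follows the scheme of
\cite{LQR}, Section~3, except that the stopping windows are weighed with the
pull-back measure $\mu$. This is how the square of $T$ appears.

\begin{proposition}\label{CZ}
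There is a constant $C$, depending only on $\phi$, such that, for every
$w\in\D$ and $0<t<1$:
\[
\|T^2k_w\|^2\le C\,t+\frac Ct\,
\sup\big\{u(z)\,;\ |1-\bar w\phi(z)|\le C\,d(w)/t\big\},
\]
with the convention $\sup\emptyset=0$.
\end{proposition}

\noindent{\bf Proof.} For a half-open dyadic arc $I$, of center $\zeta_I$ and
measure $|I|=m(I)$, put $z_I=(1-|I|)\zeta_I$ and
\[
W(I)=\{r\zeta\,;\ \zeta\in I,\ 1-|I|\le r\le1\}.
\]
Every analytic $g\colon\D\to\Pi^+$ satisfies Kolmogorov's inequality
$m(\{|g|>s\})\le C|g(0)|/s$. Let us compose $g$ with an automorphism sending
$0$ to $z_I$. As the Poisson kernel at $z_I$ is at least $c/|I|$ on $I$, we get
the localized form
\begin{equation}\label{local}
m(I\cap\{|g|>s\})\le C_0\,|I|\,|g(z_I)|/s\,.
\end{equation}
Moreover, every $z\in\D$ lies in some $W(I)$ with $d(z)>|I|/2$. Then
$\rho(z,z_I)$ is at most a numerical constant less than $1$, and the
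Schwarz--Pick inequality gives $|g(z)|\le C_1|g(z_I)|$ (\cite{LQR}, Lemma~3.2).

Now put $h=d(w)$ and $g=h/(1-\bar w\phi)$. This function maps $\D$ into
$\Pi^+$, with $|g|\le1$ and $|g(0)|\le Ch$. Let $I_l$ be the maximal dyadic
arcs for which $|g(z_{I_l})|>t/C_1$. They are disjoint, and
\begin{equation}\label{cover}
\{z\in\D\,;\ |g(z)|>t\}\subseteq\bigcup_lW(I_l).
\end{equation}
By \eqref{local} for $1/g$, one has $|g|>t/(2C_0C_1)$ on at least half of each
$I_l$. Therefore
\begin{equation}\label{packing}
\sum_l|I_l|\le2\,m\big(\{|g|>t/(2C_0C_1)\}\big)\le Ch/t\,.
\end{equation}

For $r<1$, the function $G_r=g(r\phi)$ maps $\D$ into $\Pi^+$, and
$|G_r(0)|\le Ch$. Hence
\[
\int_{\{|G_r|\le t\}}|G_r|^2\,dm\le\int_0^t2s\,m(\{|G_r|>s\})\,ds\le Cht\,.
\]
If $|G_r(\zeta)|>t$, then $r\phi(\zeta)$ lies in some $W(I_l)$, by
\eqref{cover}, and so does $\phi(\zeta)$. Since $G_r\to g\circ\phi$ in $H^2$ as
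$r\to1$, we obtain
\[
\|T^2k_w\|^2\le\frac2h\,\|g\circ\phi\|^2\le Ct+\frac2h\sum_l\mu(W(I_l)).
\]
But $|k_{z_I}|^2\ge c/|I|$ on $W(I)$, so $\mu(W(I))\le C|I|\,u(z_I)$. As
$|1-\bar w\phi(z_{I_l})|\le C_1h/t$, the result follows from \eqref{packing}.
\qed

\noindent{\bf Proof of part 1).} Let $T$ be essentially normal and $(z_n)$ a
contact sequence. Extract as in Lemmas~\ref{model map} and
\ref{model measure}. The vectors $d_n^{1/2}K_{\kappa_ny}$ are bounded and tend
weakly to $0$, so the limits in \eqref{TT*} and \eqref{T*T} coincide. By
Proposition~\ref{rigidity}, the subsequence is balanced.

The operators $T^2T^{*2}$, $T^{*2}T^2$ and $(T^*T)^2$ differ by compact
operators. So, as $|w|\to1$:
\begin{equation}\label{squares}
\|T^{*2}k_w\|^2=\|T^*Tk_w\|^2+o(1)=\|T^2k_w\|^2+o(1).
\end{equation}

To prove \eqref{difference}, we may assume that $(z_n)$ is balanced, of type
$(\lambda,h)$. Put $r_n=1-hd_n$ and $R_nf(z)=f(r_nz)$. The composition operator
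$R_n$ is self-adjoint, and its counting function is $\log^+(r_n/|w|)$. Set
\[
\eps_n(w)=\big|N_\phi(w)-\lambda^{-1}\log^+(r_n/|w|)\big|.
\]
Formula \eqref{Stanton}, for $T$ and for $R_n$, shows that
$\int|g'|^2\eps_n\,dA\le C\|g\|^2$. With the Cauchy--Schwarz inequality, it
then gives
\[
\big\|(T^*T-\lambda^{-1}R_n^2)k_{z_n}\big\|
\le o(1)+C\Big(\int_\D|k_{z_n}'|^2\,\eps_n\,dA\Big)^{1/2}.
\]
The disk $|w|\le r_0$ contributes $O(d_n)$ to this integral. After the change
of variable $w=\kappa_ns$, the remaining part is at most
\[
C\int_{\{r_0<|\kappa_ns|<1\}}
\frac{\eps_n(\kappa_ns)}{d_n}\,\frac{dA(s)}{|1+s|^4}\,\cdot
\]
Here $\eps_n\circ\kappa_n/d_n$ tends to $0$ in $L^1_{\rm loc}$, and is at most
$C\Re s$ by \eqref{Littlewood}. So the integral tends to $0$, and
\eqref{squares} yields
\[
\frac{1-|z_n|^2}{1-|\phi(\phi(z_n))|^2}
=\frac1{\lambda^2}\,\frac{1-|z_n|^2}{1-r_n^4|z_n|^2}+o(1)
\longrightarrow\frac1{\lambda^2(1+2h)}\,\cdot
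\]
Thus $d(\phi(\phi(z_n)))/d_n\to\lambda^2(1+2h)$. Since
$d(\phi(z_n))/d_n\to\lambda(1+h)$ and $|\phi'(z_n)|\to\lambda$, this is
\eqref{difference}.

It remains to bound $\beta$ from below on a contact sequence $(z_n)$. We have
$\|T^*Tk_w\|\ge u(w)$, so $\liminf\|T^2k_{z_n}\|>0$ by \eqref{u tau} and
\eqref{squares}. Apply Proposition~\ref{CZ} with a small fixed $t$. For $n$
large, it provides points $a_n$ such that
\[
u(a_n)\ge c>0\qquad\text{and}\qquad|1-\bar z_n\phi(a_n)|\le Cd_n\,.
\]
In particular $|a_n|\to1$, and $\tau(a_n)\ge c/2$ for $n$ large, by
\eqref{u tau}. By \eqref{SP}, $\phi'$ is uniformly bounded on the segments
$[0,a_n]$. Let $a_n'$ be the point of $[0,a_n]$ with
$d(a_n')=\max(d(a_n),d_n)$. Then $|a_n'-a_n|\le d_n$, so
$|1-\bar z_n\phi(a_n')|\le C'd_n$. Taking $z=a_n'$ in the definition of
$\beta$, we get $\beta(z_n)\ge1/C'^2$. \qed

\noindent{\bf Proof of part 2).} We pass from kernels to norms by a Schur test,
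in the spirit of Axler and Zheng \cite{AZ}. Let $e_z\in H^2$ be defined by
$\langle f,e_z\rangle=(1-|z|^2)^{3/2}f'(z)$. These vectors are bounded, and
tend weakly to $0$ as $|z|\to1$. With the invariant measure
$d\Lambda=(1-|z|^2)^{-2}dA$, define $V\colon H^2\to L^2(\Lambda)$ by
$Vf(z)=\langle f,e_z\rangle$. One has
$\|Vf\|^2=\sum\frac n{n+1}|\hat f(n)|^2$, so $V^*V-I$ is compact. For a bounded
operator $S$, the operator $VSV^*$ has kernel $\langle Se_w,e_z\rangle$.

Define $T_0$ by
$\langle T_0f,g\rangle=2\int_{\{|w|>r_0\}}f'\,\overline{g'}\,N_\phi\,dA$. By
\eqref{Stanton}, $T^*T-T_0$ is compact. We therefore have to show that $VSV^*$
is compact for $S=T_0-TT^*$. We do so in three steps.
\smallskip

a) \emph{Size of the kernels.} Put $\gamma=(1-\rho^2)^{3/2}$ and
\[
\Gamma(z,w)=\int_\D\gamma(z,a)\,\gamma(a,w)\,d\Lambda(a).
\]
These kernels are symmetric and M\"obius invariant, their integrals in one
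variable are $2$ and $4$, and they tend to $0$ as $\rho(z,w)\to1$. Direct
computation gives $|\langle e_w,e_z\rangle|\le2\gamma(z,w)$ and
$T^*e_z=\tau(z)^{3/2}\,\overline{\phi'(z)}\,e_{\phi(z)}$. By
\eqref{Littlewood} and \eqref{SP}, it follows that
\begin{equation}\label{size}
|\langle T_0e_w,e_z\rangle|\le C\,\Gamma(z,w),\qquad
|\langle TT^*e_w,e_z\rangle|\le C\,\gamma(\phi(z),\phi(w)).
\end{equation}

b) \emph{If $(z_n)$ and $(w_n)$ are contact sequences, then
$\langle Se_{w_n},e_{z_n}\rangle\to0$.} We may extract freely. Suppose first
that the sequences are neighbors, with $(z_n)$ balanced. The limits in
\eqref{TT*} and \eqref{T*T} are equal. They may be differentiated in $x$ and
$\bar y$, since the convergence is locally uniform, and this gives the claim.

Suppose now that $\rho(z_n,w_n)\to1$. In view of \eqref{size}, it is enough to
show that
\begin{equation}\label{injective}
\rho(\phi(z_n),\phi(w_n))\longrightarrow1.
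\end{equation}
Otherwise we may assume that the images are neighbors, and that $(z_n)$ and
$(w_n)$ both have a type. Let $\kappa_n$ be the charts of $(\phi(z_n))$. After
extraction, $\kappa_n^{-1}\circ\phi$, composed with the charts of $(z_n)$ or
with those of $(w_n)$, tends to an affine map with a positive slope. By
Hurwitz's theorem, for a large fixed $y>0$, the points $\kappa_ny$ have
preimages $a_n$ and $b_n$ which are neighbors of $(z_n)$ and $(w_n)$
respectively. These preimages are distinct for $n$ large, and both $d(a_n)$ and
$d(b_n)$ are comparable to $d(\kappa_ny)$. This contradicts (i).
\smallskip

c) \emph{The essential norm.} For $\delta>0$ and $r<1$, let
\[
E=\{|z|>r\,;\ \tau(z)>\delta\},\qquad F=\{|z|>r\,;\ \tau(z)\le\delta\},
\]
and let $P_E$ and $P_F$ be the multiplications by their indicator functions.
The operator $(I-P_E-P_F)V$ is compact and $S$ is self-adjoint, so
\begin{equation}\label{three}
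\|VSV^*\|_e\le\|P_EVSV^*P_E\|+2\,\|P_FVT_0V^*\|+2\,\|T\|\,\|P_FVT\|_e\,.
\end{equation}

Let $\eps$ be the supremum of $|\langle Se_w,e_z\rangle|$ on $E\times E$. By
b), $\eps\to0$ as $r\to1$, for fixed $\delta$. By \eqref{size}, on $E\times E$:
\[
|\langle Se_w,e_z\rangle|\le\min\big(\eps,C\,\Gamma(z,w)\big)
+C\eps^{1/6}\,\gamma(\phi(z),\phi(w))^{5/6}.
\]
For every $a\in\D$, we have
\[
\int_E\gamma(a,\phi(w))^{5/6}\,d\Lambda(w)
\le\delta^{-5/4}\int_\D\frac{(1-|a|^2)^{5/4}}{|1-\bar a\phi(w)|^{5/2}}\,
\frac{dA(w)}{(1-|w|^2)^{3/4}}\le C\delta^{-5/4}.
\]
The last inequality is the boundedness of $C_\phi$ on the Bergman space of
weight $(1-|w|^2)^{-3/4}$, tested on normalized kernels. By Schur's test, the
first term of \eqref{three} tends to $0$ as $r\to1$.

Next, let $\omega=\sup_{z\in F}\|T_0e_z\|$. If $|z_n|\to1$ and
$\tau(z_n)\to0$, then $u(z_n)\to0$ by hypothesis. So every limit measure $\nu$
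is zero, and differentiating \eqref{T*T} gives $\|Te_{z_n}\|\to0$, hence
$\|T_0e_{z_n}\|\to0$. Thus $\omega\to0$ as $\delta\to0$ and $r\to1$. By Schur's
test and dominated convergence:
\[
\|P_FVT_0V^*\|\le C\int_\D\min\big(\omega,\Gamma(0,w)\big)\,d\Lambda(w)
\longrightarrow0.
\]

Finally, the change of variable $w=\phi(z)$ gives
\[
\|P_FVTf\|^2=\int_\D|f'(w)|^2\sum_{z\in F,\ \phi(z)=w}(1-|z|^2)\ dA(w).
\]
The sum is at most $\delta(1-|w|^2)+2\,[N_\phi(w)-M_\phi(w)]$. By (i), the
bracket defines a compact form, so $\|P_FVT\|_e^2\le\delta$.

Letting $r\to1$ and then $\delta\to0$ in \eqref{three}, we get
$\|VSV^*\|_e=0$. The proof of Theorem~\ref{key} is complete. \qed

\section{Applications}

We first look at the boundary dynamics of the symbol.

\begin{theorem}\label{dynamics}
If $C_\phi$ is essentially normal, then $\phi$ permutes $Z$, and
$|\phi'|\circ\phi=|\phi'|$ on $Z$. If moreover $\phi$ has a fixed point in $\D$
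and is not an automorphism, then each set
$Z_L=\{\zeta\in Z\,;\ |\phi'(\zeta)|\le L\}$ is finite; in particular, all the
points of $Z$ are periodic.
\end{theorem}

\noindent{\bf Proof.} A sequence tending radially to $\zeta\in Z$ is of type
$(|\phi'(\zeta)|,0)$, and its image is a neighbor of the sequence with the same
moduli on the radius of $\phi(\zeta)$. Lemma~\ref{forward} therefore gives
$\phi(\zeta)\in Z$ and $|\phi'(\phi(\zeta))|=|\phi'(\zeta)|$. The map is
injective on $Z$ by \eqref{injective}, and onto by (ii).

The set $Z_L$ is compact, by the Julia--Carath\'eodory theorem. By \eqref{SP},
$|\phi'|\le16L$ on the radii ending in $Z_L$. So $\phi$ is continuous on $Z_L$,
and is a homeomorphism of this set.

Under the additional hypothesis, $\phi$ is conjugate to a map $\psi$ with
$\psi(0)=0$ and $a=|\psi'(0)|<1$. Schwarz's lemma gives
$|\psi(z)|\le|z|(|z|+a)/(1+a|z|)$. With $q=2/(1+a)>1$, the iterates $\phi_k$
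thus satisfy
\[
\liminf_{|z|\to1}d(\phi_k(z))/d(z)\ge c\,q^k,
\]
where $c>0$ does not depend on $k$. Along a sequence of type $(\lambda,h)$,
this quotient tends to $\lambda^k(1+kh)$, by Lemma~\ref{forward}. Hence
$\lambda\ge q$ for every type.

Now let $\zeta_n\ne\zeta_n'$ in $Z_L$, with $d_n=|\zeta_n-\zeta_n'|\to0$. After
extraction, the contact sequence $((1-d_n)\zeta_n)$ has a type $(\lambda,h)$.
For $\eps>0$, the images of $(1-\eps d_n)\zeta_n$ and $(1-\eps d_n)\zeta_n'$
are $(\lambda+o(1))\,d_n$ apart. They lie within $16L\eps d_n$ of
$\phi(\zeta_n)$ and $\phi(\zeta_n')$ respectively. So
$|\phi(\zeta_n)-\phi(\zeta_n')|/d_n\to\lambda\ge q$.

Consequently, the inverse of $\phi$ on $Z_L$ reduces the diameter of every
small enough subset by a fixed factor. Cover $Z_L$ by finitely many such
subsets, say $p$ of them, and iterate the inverse. We get covers of $Z_L$ by
$p$ sets of arbitrarily small diameter, so $Z_L$ has at most $p$ points. \qed

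For symbols of class $C^1$, Theorem~\ref{main} can be read on the circle. For
$\zeta\in\T$, put $v(\zeta)=1-|\phi(\zeta)|$ and, when $\phi(\zeta)\neq0$,
$\hat\phi(\zeta)=\phi(\zeta)/|\phi(\zeta)|$.

\begin{theorem}\label{smooth}
Assume that $\phi'$ extends continuously to $\overline\D$, so that
$Z=\{v=0\}$. Then $C_\phi$ is essentially normal if and only if $\phi$ permutes
$Z$, $|\phi'|\circ\phi=|\phi'|$ on $Z$, and
\begin{equation}\label{boundary}
v(\hat\phi(\zeta))=\big(|\phi'(\zeta)|+o(1)\big)\,v(\zeta)
\qquad\text{as }v(\zeta)\to0.
\end{equation}
\end{theorem}

\noindent{\bf Proof.} By Theorem~\ref{dynamics}, we may assume the first two
conditions, and then (ii) holds. As $\phi'$ is continuous and does not vanish
on $Z$, the map $\phi$ is injective near each point of $Z$. Being injective on
this compact set, it is injective on a neighborhood of $Z$ in $\overline\D$.
Hence $N_\phi=M_\phi$ near $\T$, which gives (i).

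Write $z_n=(1-d_n)\zeta_n$ with $d_n\to0$, and $\lambda_n=|\phi'(\zeta_n)|$.
Since $\phi$ is Lipschitz, $(z_n)$ is a contact sequence if and only if
$v(\zeta_n)=O(d_n)$. On $Z$, one has
$\zeta\phi'(\zeta)=|\phi'(\zeta)|\,\phi(\zeta)$. Along a contact sequence, we
therefore get
\[
\phi(z_n)=\hat\phi(\zeta_n)\,\big[1-v(\zeta_n)-\lambda_nd_n+o(d_n)\big].
\]
The same expansion holds at $\hat\phi(\zeta_n)$, where
$|\phi'|=\lambda_n+o(1)$. So
\begin{align*}
d(\phi(z_n))&=v(\zeta_n)+\lambda_nd_n+o(d_n),\\
d(\phi(\phi(z_n)))&=v(\hat\phi(\zeta_n))+\lambda_n\,d(\phi(z_n))+o(d_n).
\end{align*}
The left-hand side of \eqref{difference} is thus
$v(\hat\phi(\zeta_n))-\lambda_nv(\zeta_n)+o(d_n)$. Hence \eqref{boundary}
implies (iii). The converse follows by taking $d_n=v(\zeta_n)$. \qed

Suppose that $Z=\{1\}$, with $\phi(1)=1$ and $\phi'(1)=a$. Then
$\hat\phi(e^{it})=e^{it'}$ with $t'\sim at$. If $v(e^{it})\sim c\,|t|^p$, with
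$c>0$ and $p>1$, then \eqref{boundary} means that $a^p=a$, that is, $a=1$. This
explains why the criteria of \cite{BLNS} and \cite{Katz} single out parabolic
symbols. The restriction disappears when the contact is slightly weaker than all
these powers.

\begin{theorem}
For every $a>0$, there is a symbol $\phi$ of class $C^1$ on $\overline\D$, with
$Z=\{1\}$, $\phi(1)=1$ and $\phi'(1)=a$, such that $C_\phi$ is essentially
normal, but neither normal nor compact. This symbol is hyperbolic if $a<1$, and
has a fixed point in $\D$ if $a>1$.
\end{theorem}

\noindent{\bf Proof.} Put $s=(1+z)/(1-z)$ and $\phi(z)=(F(s)-1)/(F(s)+1)$,
where
\[
F(s)=\frac sa+\frac{s+1}{\log(s+2)}=\frac sa+\int_0^1(s+2)^t\,dt\,.
\]
The integral shows that $\Re F>0$ on $\overline{\Pi^+}$. So $\phi$ is a
self-map of $\D$, analytic and of modulus less than $1$ on $\T\setminus\{1\}$.
As $s\to\infty$ in $\overline{\Pi^+}$, both $F(s)/s$ and $F'(s)$ tend to $1/a$.
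Therefore $\phi(z)\to1$ and
\[
\phi'(z)=F'(s)\,\frac{(s+1)^2}{(F(s)+1)^2}\longrightarrow a
\qquad\text{as }z\to1.
\]
For $z=e^{it}$, we have $s=iy$ with $y=\cot(t/2)$, and
$\Re F(iy)\sim\pi|y|/(2\log^2|y|)$ as $|y|\to\infty$. Since
$1-|\phi|^2=4\Re F/|F+1|^2$, this gives
\[
v(e^{it})\sim\frac{\pi a^2}2\,\frac{|t|}{\log^2|t|}\qquad\text{as }t\to0.
\]
Hence $v(e^{it'})\sim a\,v(e^{it})$ when $t'\sim at$, and $C_\phi$ is
essentially normal by Theorem~\ref{smooth}. It is not compact, because
$Z\neq\emptyset$, and not normal, because $\phi$ is not of the form $cz$. The
last assertion follows from the Denjoy--Wolff theorem. \qed

\end{document}
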